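\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FL}[1]{\mathcal{F}L^{\infty,#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A parity argument for SBE]{A parity argument for \\ stationary stochastic Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gubinelli and Jara that the periodic equation
$$
\partial_t u=-A^\theta u+\partial_x u^2+\sqrt2\,A^{\theta/2}\xi
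$$
has a stationary controlled solution for every $\theta>1/2$. The proof rests on one observation: the map $u_t\mapsto -u_{T-t}$ keeps the increments of a path and changes the sign of its values. Applied to a Girsanov density, this gives the invariance of the white noise and the time reversal of the Galerkin approximations. Applied to an It\^o integral, it exhibits the Burgers drift as the even part of a single martingale. The construction needs no generator, Poisson equation or chaos estimate. A separate last section gives a short proof of pathwise uniqueness for $\theta>5/4$.
\end{abstract}

\maketitle

The generalized stochastic Burgers equation on the torus $\TT=\RR/2\pi\ZZ$ is
\begin{equation}
\label{eq:sbe}
\dd u_t=-A^\theta u_t\,\dd t+F(u_t)\,\dd t+\sqrt2\,A^{\theta/2}\dd W_t ,
\end{equation}
where $A=-\partial_x^2$, $F(u)=\partial_x u^2$, and $W$ is a cylindrical Brownian motion on the space $H$ of real square integrable functions of mean zero. For $\theta=1$ it describes the slope of the Kardar--Parisi--Zhang interface. Formally the white noise is invariant, so the stationary solution is a distribution which cannot be squared at a fixed time.

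Gon\c{c}alves and Jara~\cite{GoJ} showed for $\theta=1$ that the nonlinearity makes sense once it is integrated in time. Gubinelli and Jara~\cite{GJ} added a condition on the reversed process and called the resulting objects \emph{controlled solutions}. Their main theorem is that these exist for all $\theta>1/2$. They also proved pathwise uniqueness for $\theta>5/4$. Uniqueness in law was later obtained by Gubinelli and Perkowski for $\theta=1$ in~\cite{GP18} and for $\theta>3/4$ in~\cite{GP20}.

The existence proof of~\cite{GJ} and the later versions known to us~\cite{GP15,GP16,GP20} go through the generator. One proves that the white noise is invariant for the Galerkin approximations (in~\cite{GP15,GP16} by Echeverr\'ia's criterion) and identifies the reversed diffusion. Then comes the \emph{It\^o trick}: one solves a Poisson equation for the nonlinearity, applies It\^o's formula to the solution in both directions of time, and estimates its Dirichlet energy. The Hilbert space theory of Gr\"afner, Perkowski and Popat~\cite{GPP} dispenses with Fourier series, but it too is built on the generator.

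Here all these steps are replaced by a count of signs. Call $\check u_t=-u_{T-t}$ the \emph{flip} of the path $u$. A line integral $\int f(u)\circ\dd u$ is even or odd under the flip according as the vector field $f$ is even or odd. We use this twice. Since $F$ is even, the Girsanov density of the Galerkin approximation with respect to the Ornstein--Uhlenbeck process is even. So the flip preserves the law of the approximation, and stationarity and time reversal both follow. Next, each Fourier coordinate of $F(u)$ has the form $\langle f(u),u\rangle$ with an explicit linear, hence odd, field $f$. Its time integral is then the even part of an It\^o integral, and the triangle inequality bounds it. The result is one estimate, eq.~\eqref{eq:key}, from which the theorem follows by compactness.

These ideas have classical sources. The cancellation behind Lemma~\ref{lem:parity}, like the one behind the It\^o trick, is that of the forward--backward decomposition of Lyons and Zheng~\cite{LZ}. Fitzsimmons~\cite{Fi97,Fi07} used even and odd additive functionals to study Girsanov transforms of symmetric diffusions and their duals. Combining time reversal with an involution of the state space is standard in statistical mechanics, see~\cite{CG}. The compactness scheme and the choice of cutoff in the proof of Lemma~\ref{lem:drift}(b) come from~\cite{GJ}. Our contribution is to obtain the whole construction from the flip. The argument uses that $F$ is even, so it is less general than the It\^o trick.

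\bigskip
\textbf{Plan.} Sec.~\ref{sec:controlled} recalls the notion of solution. Sec.~\ref{sec:parity} contains the parity argument, which takes place in finite dimension. In Sec.~\ref{sec:estimates} we apply it to the Burgers drift, and in Sec.~\ref{sec:existence} we prove the existence theorem. Sec.~\ref{sec:uniq}, on uniqueness, is not needed for that proof.

\bigskip
\textbf{Notations.} Throughout, $\theta>1/2$, $\Lambda=A^\theta$ and $\lambda_k=|k|^{2\theta}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, $|\cdot|$ is the $L^2(\TT)$ norm, $e_k(y)=e^{iky}/\sqrt{2\pi}$, and $x(k)=\langle x,e_{-k}\rangle$. Our distributions are real with mean zero, so $x(0)=0$ and the coordinates with $k\ge1$ determine $x$. Under the white noise $\mu$ these coordinates are independent standard complex Gaussians. The space $\FL{\alpha}$ has norm $|x|_\alpha=\sup_{k\ge1}k^\alpha|x(k)|$. We write $\Pi_n$ for the projection on the modes $0<|k|\le n$, and $F_n(x)=F(\Pi_nx)$, so that $F_0=0$.

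For a path $z$ we set $z_{s,t}=z_t-z_s$, and $[z]_\gamma$ is its H\"older seminorm on $[0,T]$. The norm of $L^p(\PP)$ is $\|\cdot\|_p$, with $2\le p<\infty$. Constants in $\lesssim$ may depend on $T$ and on exponents, but never on frequencies or cutoffs. The letter $K$ denotes an almost surely finite random constant of the same kind.

We pass from moments to paths by three standard facts.
\begin{itemize}
\item[(P1)] (Kolmogorov) If $Z$ is continuous, $\|Z_{s,t}\|_p\le a|t-s|^\beta$ and $0<\gamma<\beta-1/p$, then $\|[Z]_\gamma\|_p\lesssim a$.
\item[(P2)] If random variables $Y_j$, indexed by nonzero $j\in\ZZ^d$, are bounded in every $L^p$, then $|Y_j|\le K|j|^\eps$ for each $\eps>0$. Indeed $\EE\sum_j|j|^{-\eps p}|Y_j|^p<\infty$ for large $p$.
\item[(P3)] On bounded subsets of $\FL{\alpha}$, convergence of each coordinate implies convergence in $\FL{\alpha-\eps}$.
\end{itemize}

\section{Controlled processes}
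\label{sec:controlled}

The two definitions below are those of~\cite{GJ}. Filtrations are completed.

\begin{definition}[Controlled process]
\label{def:controlled}
A stationary process $(u_t)_{0\le t\le T}$ with continuous paths in the distributions on $\TT$ is \emph{controlled}, with drift $\cA$, if:
\begin{itemize}
\item[i)] each $u_t$ has law $\mu$;
\item[ii)] $u_t=u_0-\int_0^t\Lambda u_s\,\dd s+\cA_t+M_t$, where $\cA$ is continuous, $\cA_0=0$ and, for every test function $\varphi$, the process $\langle\cA,\varphi\rangle$ has zero quadratic variation and $\langle M,\varphi\rangle$ is a martingale in the filtration of $u$ with bracket $2t|\Lambda^{1/2}\varphi|^2$;
\item[iii)] $\hat u_t=u_{T-t}$ satisfies ii) in its own filtration, with drift $\hat\cA_t=\cA_{T-t}-\cA_T$.
\end{itemize}
\end{definition}

Zero quadratic variation of $Z$ means that $\delta^{-1}\int_0^{T-\delta}|Z_{r,r+\delta}|^2\dd r\to0$ in probability as $\delta\to0$. It holds, as does its analogue along partitions, if $Z$ is H\"older continuous of order larger than $1/2$.

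Fix a real mollifier $\rho$ with $\hat\rho\in C_c^\infty(\RR)$ and $\hat\rho(0)=1$, so that $(\rho^\delta*x)(k)=\hat\rho(\delta k)x(k)$.

\begin{definition}[Controlled solution]
A controlled process is a \emph{controlled solution} of eq.~\eqref{eq:sbe} if almost surely, as distributions, $\cA_t=\lim_{\delta\to0}\int_0^tF(\rho^\delta*u_s)\,\dd s$ for all $t\in[0,T]$.
\end{definition}

\section{The parity trick}
\label{sec:parity}

Fix $N\ge1$. Let $E=\Pi_NH$, let $\mu_N$ be the standard Gaussian measure on $E$, and let $b=\Pi_NF:E\to E$. We need three properties of this vector field:
\begin{equation}
\label{eq:b}
b(-x)=b(x),\qquad \langle b(x),x\rangle=0,\qquad \dv b=0 .
\end{equation}
The first is clear. The second holds because $x\,\partial(x^2)=\frac23\partial(x^3)$ has integral zero. For the third, the differential $h\mapsto2\Pi_N\partial(xh)$ has diagonal entries $2ik\,x(0)/\sqrt{2\pi}=0$ in the basis $(e_k)$.

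The Galerkin approximation is the solution of
\begin{equation}
\label{eq:galerkin}
\dd v_t=(-\Lambda v_t+b(v_t))\,\dd t+\sqrt{2\Lambda}\,\dd W_t ,
\end{equation}
where, in this section, $W$ is a standard Brownian motion in $E$ and $v_0$ is independent of $W$ with law $\mu_N$. There is no explosion: by~\eqref{eq:b} the drift of $|v_t|^2$ is at most $2\tr_E\Lambda$, so $|v|$ reaches $R$ before time $T$ with probability at most $(\EE|v_0|^2+2T\tr_E\Lambda)/R^2$.

For a path $\omega:[0,T]\to E$ let $\check\omega_t=-\omega_{T-t}$. For a smooth field $f:E\to E$ consider the trapezoidal sums
$$
S^j_f(\omega)=\sum_{i=0}^{j-1}\Big\langle\frac{f(\omega_{t_i})+f(\omega_{t_{i+1}})}2,\ \Lambda^{-1}\omega_{t_i,t_{i+1}}\Big\rangle,\qquad t_i=\frac{iT}j .
$$
The path $\check\omega$ has the same increments as $\omega$, in the opposite order, and its values have the opposite sign. Hence
\begin{equation}
\label{eq:parity}
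S^j_f(\check\omega)=\pm S^j_f(\omega)\qquad\text{if}\qquad f(-x)=\pm f(x).
\end{equation}
As $j\to\infty$, the sums $S^j_f(v)$ converge in probability to the It\^o integral $\int_0^T\langle f(v_t),\Lambda^{-1}\dd v_t\rangle$ plus half the covariation of $f(v)$ and $\Lambda^{-1}v$. This correction equals $\int_0^T\dv f(v_t)\,\dd t$. So, if $\dv f=0$, eq.~\eqref{eq:galerkin} gives
\begin{equation}
\label{eq:line}
S^j_f(v)\longrightarrow I_f(v)-\int_0^T\langle f(v_t),v_t\rangle\,\dd t+\int_0^T\langle f(v_t),\Lambda^{-1}b(v_t)\rangle\,\dd t ,
\end{equation}
where $I_f(v)=\sqrt2\int_0^T\langle\Lambda^{-1/2}f(v_t),\dd W_t\rangle$.

We use these two formulas first with an even field and then with an odd one.

\begin{lemma}[Flip symmetry]
\label{lem:flip}
For every $T>0$ the processes $v$ and $\check v$ have the same law on $[0,T]$. In particular $v$ is stationary with marginal $\mu_N$.
\end{lemma}

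\begin{proof}
Let $X$ solve eq.~\eqref{eq:galerkin} with $b$ replaced by $0$. It is a centered Gaussian process with covariance $e^{-|t-s|\Lambda}$, so $\check X$ has the law of $X$. For bounded measurable $\Psi\ge0$, Girsanov's theorem gives
$$
\EE[\Psi(v)]=\EE[\Psi(X)D],\qquad D=\exp\Big(\frac12I_b(X)-\frac14\int_0^T|\Lambda^{-1/2}b(X_t)|^2\dd t\Big).
$$
(Apply the theorem to a bounded Lipschitz field equal to $b$ on the ball of radius $R$, restrict to paths which stay inside that ball, and let $R\to\infty$.)

Formula~\eqref{eq:line} holds for $X$ without its last term. With $f=b$ the middle term also vanishes, by~\eqref{eq:b}. So $I_b(X)=\lim_jS^j_b(X)$, almost surely along a fixed subsequence. Since $b$ is even, \eqref{eq:parity} shows that $D=\Phi(X)$ for a measurable function satisfying $\Phi(\check\omega)=\Phi(\omega)$. Therefore
$$
\EE[\Psi(\check v)]=\EE[\Psi(\check X)\Phi(\check X)]=\EE[\Psi(X)\Phi(X)]=\EE[\Psi(v)].
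$$
In particular $v_T$ has the law of $-v_0$, which is $\mu_N$. As $T$ is arbitrary, the Markov property gives stationarity.
\end{proof}

\begin{lemma}[Parity trick]
\label{lem:parity}
Let $f:E\to E$ be linear with trace zero. For all $0\le s<t$,
$$
\Big\|\int_s^t\langle f(v_r),v_r\rangle\,\dd r\Big\|_p\le C_p\,(t-s)^{1/2}\,\big\|\,|\Lambda^{-1/2}f(v_0)|\,\big\|_p ,
$$
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
By stationarity we may take $[s,t]=[0,T]$. Set
$$
Y=\int_0^T\langle f(v_r),v_r\rangle\,\dd r,\qquad O_j=S_f^j(v)-\int_0^T\langle f(v_r),\Lambda^{-1}b(v_r)\rangle\,\dd r .
$$
Since $f$ is odd and $b$ is even, the flip preserves $Y$ and changes the sign of $O_j$. By~\eqref{eq:line}, $O_j$ converges in probability to $O=I_f(v)-Y$. Lemma~\ref{lem:flip} then shows that $(Y,O)$ and $(Y,-O)$ have the same law. Hence
$$
2\|Y\|_p\le\|Y+O\|_p+\|Y-O\|_p=2\|I_f(v)\|_p .
$$
The Burkholder--Davis--Gundy inequality, Minkowski's inequality and stationarity bound $\|I_f(v)\|_p$ by the right hand side of the claim.
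\end{proof}

\section{Estimates on the Burgers drift}
\label{sec:estimates}

For $k\ge1$, the coordinate $F_n(x)(k)$ is $ik/\sqrt{2\pi}$ times the sum of $x(q)x(l)$ over $q+l=k$ with $|q|,|l|\le n$. Order each pair so that $q\ge l$. Then $q\ge k/2$ and $|l|\le q$, and we get
\begin{equation}
\label{eq:series}
F_n(x)(k)=k\sum_{q=1}^nc_{k,q}\,x(q)\,x(k-q),\qquad |c_{k,q}|\le1,\quad c_{k,q}=0\ \text{ for }q<k/2,
\end{equation}
with coefficients that do not depend on $n$. Given a process $u$, write $G^n_t=\int_0^tF_n(u_s)\,\dd s$. The estimate we need is
\begin{equation}
\label{eq:key}
\big\|G^n_{s,t}(k)-G^m_{s,t}(k)\big\|_p\lesssim k\,(k\vee m)^{1/2-\theta}\,(t-s)^{1/2}
\end{equation}
for all $p$, all $k\ge1$, $0\le m<n$ and $0\le s\le t\le T$.

\begin{lemma}
\label{lem:key}
The Galerkin approximation $v$ satisfies~\eqref{eq:key} for $n\le N$, uniformly in $N$.
\end{lemma}

\begin{proof}
By~\eqref{eq:series}, $(F_n-F_m)(x)(k)=k\langle f(x),x\rangle$, where
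$$
f(x)=\sum_{m<q\le n}c_{k,q}\,x(k-q)\,e_{-q}.
$$
This linear map sends $e_l$ to a multiple of $e_{l-k}$, so it has trace zero. Its real and imaginary parts are therefore traceless maps of $E$, and Lemma~\ref{lem:parity} applies to both. It remains to note that, since $\theta>1/2$,
$$
\big\|\,|\Lambda^{-1/2}f(v_0)|\,\big\|_p^2\le\sum_{m<q\le n}\frac{|c_{k,q}|^2}{\lambda_q}\,\|v_0(k-q)\|_p^2\lesssim\sum_{q>m,\ q\ge k/2}q^{-2\theta}\lesssim(k\vee m)^{1-2\theta}. \qedhere
$$
\end{proof}

The next lemma collects the consequences of~\eqref{eq:key}. It does not use any equation for $u$.

\begin{lemma}
\label{lem:drift}
Let $u$ be a process with continuous coordinates and marginals $\mu$ which satisfies~\eqref{eq:key}. There is a process $\cA$ such that almost surely, for every $\eps>0$:
\begin{itemize}
\item[(a)] $G^n$ as $n\to\infty$, and $\int_0^\cdot F(\rho^\delta*u_s)\,\dd s$ as $\delta\to0$, converge to $\cA$ in the space $C([0,T],\FL{\theta-3/2-\eps})$;
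\item[(b)] for each test function $\varphi$, $\langle\cA,\varphi\rangle$ is H\"older continuous of order larger than $1/2$;
\item[(c)] $\tilde\cA_t=\int_0^te^{-(t-s)\Lambda}\dd\cA_s$ belongs to $C([0,T],\FL{2\theta-3/2-\eps})$.
\end{itemize}
The integral in (c) is a Young integral, taken in each coordinate.
\end{lemma}

\begin{proof}
(a) Let $0<\gamma<1/2$ and $0<\eps<\theta-1/2$. By~\eqref{eq:key} and (P1),
$$
\big\|[G^n(k)-G^m(k)]_\gamma\big\|_p\lesssim k(k\vee m)^{1/2-\theta}
$$
for all $p$. So $G^n(k)$ has a limit $\cA(k)$ in this norm, and both this bound and~\eqref{eq:key} hold with $\cA$ in place of $G^n$. Applying (P2) with the index $(k,m)$ we obtain
\begin{equation}
\label{eq:pathwise}
[\cA(k)-G^m(k)]_\gamma\le Kk\,(k\vee m)^{1/2-\theta+\eps},\qquad k\ge1,\ m\ge0.
\end{equation}
Thus $G^m(k)\to\cA(k)$ uniformly. Recalling that $G^0=0$, we also see that $[\cA(k)]_\gamma$ and $[G^m(k)]_\gamma$ are at most $2Kk^{3/2-\theta+\eps}$. Now (P3) gives the first convergence.

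For the second, let $r_q=\hat\rho(\delta q)\hat\rho(\delta(k-q))$. Summation by parts in~\eqref{eq:series} gives
$$
\int_0^tF(\rho^\delta*u_s)(k)\,\dd s=\sum_{q\ge1}(r_q-r_{q+1})\,G^q_t(k).
$$
The weights have $\ell^1$ norm at most $2\|\hat\rho\|_{L^\infty}\|\hat\rho'\|_{L^1}$. As $\delta\to0$ each of them tends to $0$, and their sum $r_1$ tends to $1$. So these averages have the same uniform limit as $G^q(k)$ and obey the same bound up to a constant, and (P3) applies again.

(b) By~\eqref{eq:series} and the triangle inequality, $\|F_m(u_r)(k)\|_p\lesssim km$. With $h=t-s$ and $m=\lceil h^{-1/(1+2\theta)}\rceil$ we get
$$
\|\cA_{s,t}(k)\|_p\lesssim k\,\big(mh+m^{1/2-\theta}h^{1/2}\big)\lesssim k\,h^{2\theta/(1+2\theta)} .
$$
The exponent exceeds $1/2$. By (P1) and (P2), $[\cA(k)]_{\gamma'}\le Kk^2$ for some $\gamma'>1/2$, which gives (b).

(c) For a continuous path $z$ with $z_0=0$ and for $\lambda>0$, integration by parts gives
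$$
\int_0^te^{-\lambda(t-s)}\dd z_s=e^{-\lambda t}z_t+\lambda\int_0^te^{-\lambda(t-s)}z_{s,t}\,\dd s .
$$
This is continuous in $t$ and bounded by $2\lambda^{-\gamma}[z]_\gamma$. Hence $|\tilde\cA_t(k)|\le Kk^{3/2-\theta+\eps-2\theta\gamma}$. Take $\gamma$ close to $1/2$ and use (P3).
\end{proof}

\section{Existence of controlled solutions}
\label{sec:existence}

We can now prove the main theorem of~\cite{GJ}.

\begin{theorem}
\label{th:existence}
Let $\theta>1/2$. On some probability space there are processes $(u,\cA,\tilde\cA,W)$, indexed by $t\ge0$, with continuous paths in
$$
\mathcal X=\FL{-\eps}\times\FL{\theta-3/2-\eps}\times\FL{2\theta-3/2-\eps}\times\FL{-\eps}
$$
for every $\eps>0$, and with the following properties. The process $W$ is a cylindrical Brownian motion in $H$. On every interval $[0,T]$, $u$ is a controlled solution with drift $\cA$. Almost surely,
\begin{equation}
\label{eq:limit}
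u_t=u_0-\int_0^t\Lambda u_s\,\dd s+\cA_t+\sqrt{2\Lambda}\,W_t
=e^{-t\Lambda}u_0+\tilde\cA_t+\int_0^te^{-(t-s)\Lambda}\sqrt{2\Lambda}\,\dd W_s ,
\end{equation}
where $\cA_t=\lim_n\int_0^tF_n(u_s)\,\dd s$ and $\tilde\cA_t$ is the Young integral $\int_0^te^{-(t-s)\Lambda}\dd\cA_s$.
\end{theorem}

\begin{proof}
\emph{Step 1: passage to the limit.} Let $W$ be a cylindrical Brownian motion and let $u^N$ solve eq.~\eqref{eq:galerkin} with noise $\Pi_NW$. For a pair of paths $(u,W)$ put
$$
R_t(k)=u_{0,t}(k)+\lambda_k\int_0^tu_s(k)\,\dd s-\sqrt{2\lambda_k}\,W_t(k).
$$
For the pair $(u^N,W)$ and $k\le N$, the equation says that $R(k)=G^N(k)$. So Lemma~\ref{lem:key} with $m=0$, together with $3/2-\theta<2\theta$, gives
\begin{equation}
\label{eq:increments}
\|u^N_{s,t}(k)\|_p\lesssim\lambda_k(t-s)^{1/2},\qquad 0\le s\le t\le T.
\end{equation}
By (P1) the laws of $(u^N(k),W(k))_{k\ge1}$ are tight in the countable product of copies of $C(\RR_+,\CC^2)$. Let $(u,W)$ be a limit point in law.

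The following properties are stable under convergence in law, so they hold for the limit. By Lemma~\ref{lem:flip}, $u$ is stationary with marginal $\mu$, and $\check u$ has the law of $u$ on each $[0,T]$. Also, $W$ is a cylindrical Brownian motion whose increments after time $t$ are independent of $(u_s)_{s\le t}$.

The paths $G^n(k)$ and $R(k)$ are continuous functions of finitely many coordinates, so upper bounds on their moments pass to the limit by Fatou's lemma. Thus $u$ satisfies~\eqref{eq:key} and~\eqref{eq:increments}, and Lemma~\ref{lem:key} with $n=N$ yields
$$
\|R_t(k)-G^m_t(k)\|_2\lesssim k\,m^{1/2-\theta},\qquad m\ge1,\ t\le T.
$$
Let $\cA$ and $\tilde\cA$ be given by Lemma~\ref{lem:drift}. Letting $m\to\infty$ we find $R=\cA$, which is the first equality in~\eqref{eq:limit}. The second is variation of constants in each coordinate.

\emph{Step 2: regularity.} Lemma~\ref{lem:drift} covers $\cA$ and $\tilde\cA$. Since $\|u_t(k)\|_p\lesssim1$, interpolation with~\eqref{eq:increments} gives $\|u_{s,t}(k)\|_p\lesssim\lambda_k^\eta(t-s)^{\eta/2}$ for every $\eta\in(0,1)$. By (P1), $\|\sup_{t\le T}|u_t(k)|\|_p\lesssim\lambda_k^\eta$. Then (P2) and (P3) show that $u$ is continuous in $\FL{-\eps}$. The same argument applies to $W$.

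\emph{Step 3: $u$ is a controlled solution.} We already have condition i) of Definition~\ref{def:controlled}. The process $\cA=\lim_nG^n$ is adapted to $u$, and by~\eqref{eq:limit} so is $M=\sqrt{2\Lambda}\,W$. The increments of $M$ are independent of the past of $u$, so $M$ is a martingale with the required bracket. With Lemma~\ref{lem:drift}(b) this gives ii).

Now ``ii) holds with drift $\lim_nG^n$'' is a property of the law of $u$, so it is shared by $\check u$. As $F_n$ is even, the drift of $\check u$ is
$$
\lim_n\int_0^tF_n(-u_{T-s})\,\dd s=\cA_T-\cA_{T-t}.
$$
Since $\hat u=-\check u$, changing all signs gives iii). Finally, $u$ is a solution by Lemma~\ref{lem:drift}(a).
\end{proof}

\begin{remark}
Theorem~\ref{th:existence} is Theorem~1 of~\cite{GJ}, with three points of notation made consistent.
\begin{itemize}
\item[(1)] The noise term is printed in~\cite{GJ} as $A^{\theta/2}W$ in the equation and as $\partial_xW$ in the theorem. The bracket prescribed in ii) forces $\sqrt2A^{\theta/2}W$. A constant in front of $F$ would change nothing above.
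\item[(2)] The reversed drift is printed as $-\cA_{T-t}$. We use the drift which vanishes at time $0$ and has the sign that the reversed equation requires.
\item[(3)] The first three exponents of $\mathcal X$ are printed as $\sigma-\eps$, $3/2-\theta-\eps$ and $3/2-2\theta-\eps$, with $\sigma=(3/2-2\theta)_+$. But $\sigma$, $3/2-\theta$ and $3/2-2\theta$ are the rates of \emph{growth} of the Fourier coefficients obtained there, so they must enter with the opposite sign. Otherwise the white noise would have decaying coefficients when $\theta<3/4$. With these signs restored, our space is the same for $\theta\ge3/4$ and smaller for $\theta<3/4$.
\end{itemize}
\end{remark}

\section{Uniqueness for $\theta>5/4$}
\label{sec:uniq}

For completeness we also recover the uniqueness result of~\cite{GJ}. A general controlled process is not assumed to be invariant under the flip, so here we do use the two martingales of~\cite{LZ}. We work in the same weighted norms as~\cite{GJ}, but compare two solutions directly.

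We need two facts from~\cite{RV}. Let $M$ be a continuous martingale and $Y$ a continuous adapted process. Then $\delta^{-1}\int Y_rM_{r,r+\delta}\,\dd r\to\int Y\dd M$ in probability. If $Y$ is the sum of a continuous martingale $M'$ and a process of zero quadratic variation, then also $\delta^{-1}\int Y_{r,r+\delta}M_{r,r+\delta}\,\dd r\to[M',M]$ in probability.

\begin{theorem}
Let $\theta>5/4$. Two controlled solutions $u,u'$ on the same probability space, with the same initial value and the same martingale part, are indistinguishable.
\end{theorem}

\begin{proof}
We first check~\eqref{eq:key} for $u$. Let $\hat M$ be the martingale in iii). Adding the equations ii) and iii) over one time interval gives
$$
2\lambda_q\int_r^{r+\delta}u_\tau(q)\,\dd\tau=M_{r,r+\delta}(q)+\hat M_{T-r-\delta,T-r}(q).
$$
Multiply by $\delta^{-1}u_{r+\delta}(k-q)$, integrate over $r\in[s,t-\delta]$ and let $\delta\to0$. Since $[M(k-q),M(q)]=0$ for $k\neq0$, we obtain
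$$
2\lambda_q\int_s^tu_r(k-q)u_r(q)\,\dd r=\int_s^tu_r(k-q)\,\dd M_r(q)+\int_{T-t}^{T-s}\hat u_r(k-q)\,\dd\hat M_r(q).
$$
Insert this in~\eqref{eq:series}. The martingales $M(q)$, $q\ge1$, are orthogonal with $[M(q),\overline{M(q)}]_t=2\lambda_qt$, and the same holds for $\hat M$. So the Burkholder--Davis--Gundy inequality leads to the sum estimated in Lemma~\ref{lem:key}, and~\eqref{eq:key} follows.

Hence Lemma~\ref{lem:drift} applies to $u$ and $u'$, and by part (a) the processes it constructs are their drifts $\cA$ and $\cA'$. Both solutions then satisfy~\eqref{eq:increments}, so they are continuous in $\FL{-\eps}$ as in Step~2 above.

Since $\theta>5/4$, we can choose $\eps\in(0,1/2)$ and $a$ with $1+\eps<a<2\theta-3/2$. The difference $w=u-u'=\tilde\cA-\tilde\cA'$ is continuous in $\FL{a}$. Using $|k-q|\le2k|q|$ we get, uniformly in $n$ and $s\le T$,
$$
|F_n(u_s)(k)-F_n(u'_s)(k)|\le k\sum_{q\ne0}|w_s(q)|\,|(u_s+u'_s)(k-q)|\le Kk^{1+\eps}|w_s|_a .
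$$
So $\cA(k)-\cA'(k)$ is absolutely continuous, and its derivative obeys the same bound. With $\kappa=(a+1+\eps)/(2\theta)<1$ this gives
$$
|w_t|_a\le K\sup_{k\ge1}\int_0^t\lambda_k^\kappa\,e^{-\lambda_k(t-s)}|w_s|_a\,\dd s\le K\int_0^t(t-s)^{-\kappa}|w_s|_a\,\dd s .
$$
Thus $w$ vanishes on $[0,\tau]$ as soon as $K\tau^{1-\kappa}<1-\kappa$, and by iteration it vanishes on $[0,T]$.
\end{proof}

\end{document}
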